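\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Holomorphic Levi foliations and ball bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V15, Secondary 32F10, 32L05, 37F75.}
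\keywords{Holomorphic ball bundles, Levi foliation, $q$-convexity, harmonic measure, pluriharmonic map}

\begin{document}

\begin{abstract}
We study compact pseudoconvex hypersurfaces of constant positive Levi rank in projective manifolds, assuming that the Levi foliation is holomorphic. We prove that such a hypersurface either carries a transverse invariant measure or is pulled back from the boundary of a flat ball bundle over a quasi-projective manifold. In the second case it is real analytic, and a pseudoconvex domain bounded by it is weakly $1$-complete. In both cases, it can bound a $1$-convex domain only if its leaves have at most half the dimension of the ambient manifold. This bound is sharp, and it fails in non-algebraic manifolds.
\end{abstract}
\maketitle

\section{Introduction}

A smoothly bounded domain in a compact complex manifold may have no strongly pseudoconvex boundary point at all. The best understood domains of this kind are disk and ball bundles. Over a compact K\"ahler base, Diederich and Ohsawa \cite{DO} used harmonic sections to find plurisubharmonic exhaustion functions on disk bundles, and Seo \cite{Seo} carried this over to bounded symmetric fibers with reductive holonomy.

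Adachi, Lee and Seo \cite{ALS} proved that a $\B^n$-bundle over a compact Riemann surface is $1$-convex, and that its exterior is $n$-convex, if a harmonic section has maximal rank somewhere. They conjectured that both conclusions fail when the dimension $k$ of the base exceeds $n$. Takakura \cite{Takakura} then showed that $1$-convexity does force $k\le n$, using the homotopy equivalence between the bundle and its base. For $n=1$ there is an obstruction that needs no fibration: by Ohsawa \cite{Ohsawa}, a real analytic Levi-flat hypersurface in a compact K\"ahler manifold of dimension $\ge3$ never has $1$-convex complement. We know of no counterpart for positive Levi rank.

This paper asks how special the ball bundles are. We keep only the local product structure of their boundaries, and assume neither a fibration nor a spherical slice. We show that, unless the Levi foliation has an invariant measure, a ball bundle can be recovered from the hypersurface. The dimension bound then follows for all boundaries in this class.

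Let $X$ be a complex manifold of dimension $k+n$, where $k\ge1$ and $n\ge2$. A compact connected $C^\infty$ real hypersurface $M\subset X$ is said to be \emph{of type $(k,n)$} if each of its points has holomorphic coordinates $(\zeta,z)\in\D^k\times V$, $V\subset\C^n$, in which
\begin{equation}\label{eq:chart}
M=\D^k\times S,\qquad S\subset V\ \text{a strongly pseudoconvex hypersurface}.
\end{equation}
Equivalently, $M$ is pseudoconvex of constant Levi rank $n-1$, and its Levi foliation $\F$ extends to a holomorphic foliation near $M$. We write $\N=(T^{1,0}_X|_M)/T^{1,0}_M$ for the CR normal line bundle. An \emph{invariant measure} will always mean a non-zero transverse invariant measure of $\F$ on $M$. For a manifold $Y$ and a homomorphism $\rho\colon\pi_1(Y)\to\Aut(\B^n)$, we denote by $E_\rho\subset\widehat E_\rho$ the associated flat $\B^n$- and $\CP^n$-bundles over $Y$.

Our main result is the following structure theorem.

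\begin{theorem}\label{thm:main}
Let $M$ be a hypersurface of type $(k,n)$ in a projective manifold, and suppose that $M$ has no invariant measure. Then a neighborhood $U$ of $M$ embeds as an open subset of a quasi-projective manifold $Y$, and there exist
\begin{enumerate}
\item a homomorphism $\rho\colon\pi_1(Y)\to\Aut(\B^n)$ with no fixed point in $\overline{\B^n}$,
\item a meromorphic section $\sigma$ of $\widehat E_\rho\to Y$, which on $U$ is holomorphic and transverse to the horizontal foliation,
\end{enumerate}
such that $M=(\sigma|_U)^{-1}(\partial E_\rho)$ and $\F$ is the pull-back of the horizontal foliation. In particular, $M$ is real analytic.
\end{theorem}

One may regard this as a foliated version of the characterization of the ball by Wong \cite{Wong} and Rosay \cite{Rosay}. The assumption on measures is needed, as is shown by the product of a projective manifold with a non-spherical hypersurface. The theorem has the following consequences for pseudoconvexity. Recall that a manifold is \emph{$q$-convex} if it has a smooth exhaustion function whose Levi form has at most $q-1$ non-positive eigenvalues outside a compact set.

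\begin{theorem}\label{thm:convex}
Under the assumptions of Theorem \ref{thm:main}, $\N$ has a smooth hermitian metric whose curvature along $\F$ is semi-positive and of rank at most $n$. Suppose moreover that $M$ bounds a pseudoconvex domain $\Omega$ in the projective manifold $X$, and put $\Omega'=X\setminus\overline\Omega$. Then $\Omega$ is weakly $1$-complete. If $k>n$, then $\Omega$ is not $(k-n)$-convex and $\Omega'$ is not $(k-1)$-convex.
\end{theorem}

The dimension bound requires no assumption on measures.

\begin{theorem}\label{thm:bound}
Let $M$ be a hypersurface of type $(k,n)$ in a projective manifold. If $M$ bounds a $1$-convex domain, or if $\N$ has a metric of positive curvature along $\F$, then $k\le n$.
\end{theorem}

Every pair with $k\le n$ occurs for a Stein domain (Example \ref{ex:sharp}). In contrast with Takakura's theorem, which holds over any compact base, Theorem \ref{thm:bound} is false in general complex manifolds: there $k/n$ can be arbitrarily large (Example \ref{ex:cusp}).

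When the leaves are curves, the first part of our argument extends the conclusions of \cite[Theorems 1.1 and 1.2]{ALS} to hypersurfaces in arbitrary complex manifolds.

\begin{theorem}\label{thm:curves}
Let $M$ be a hypersurface of type $(1,n)$ in a complex manifold. Then $\N$ has a metric of positive curvature along $\F$ if and only if $M$ has no invariant measure. In this case a relatively compact domain with boundary $M$ is $1$-convex if it lies on the pseudoconvex side, and $n$-convex if it lies on the other side.
\end{theorem}

The proof of Theorem \ref{thm:main} has three steps. First, the Chern--Moser curvature of the slices defines an invariant measure unless it vanishes. This use of the curvature is classical; see Webster \cite{Webster}, and Tarquini \cite{Tarquini} for conformal foliations. Second, we prove that every harmonic measure has negative Lyapunov exponent. Deroin and Kleptsyn \cite{DK} obtained a result of this kind for transversely conformal foliations. Our holonomy is not conformal for a Riemannian metric, and we give a direct proof modeled on Ledrappier's relation between entropy, dimension and exponent \cite{Ledrappier}. A construction in the manner of Brunella \cite{Brunella} then produces a pseudoconcave neighborhood of $M$. Canales \cite{Canales} followed a parallel route for Levi-flat hypersurfaces in surfaces. Third, Andreotti's theorem makes the transverse structure algebraic. After that, Mochizuki's pluriharmonic map takes the place of the harmonic section in \cite{ALS,Seo}.

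Our method does not cover non-projective K\"ahler manifolds, or Levi foliations that are not holomorphic. We expect the bound to hold there too.

\begin{conjecture}
Let $\Omega$ be a $1$-convex domain in a compact K\"ahler manifold $X$, with smooth boundary of constant Levi rank. Then the leaves of the Levi foliation have dimension at most $\frac12\dim X$.
\end{conjecture}

\section{Preliminaries}

\subsection{Automorphisms of the unit ball}
Write $\ip zw=\sum z_j\overline w_j$. For every $g\in\Aut(\B^n)=PU(n,1)$ there is a positive function $j_g$, smooth near $\overline{\B^n}$, such that
\begin{equation}\label{eq:mobius}
|1-\ip{gz}{gw}|^2=j_g(z)j_g(w)|1-\ip zw|^2,\qquad 1-|gz|^2=j_g(z)(1-|z|^2).
\end{equation}
If $g$ fixes $a\in\partial\B^n$, the eigenvalues of $dg_a$ have moduli $j_g(a)$ and $j_g(a)^{1/2}$.

For $a,b\in\partial\B^n$ put $d(a,b)=|1-\ip ab|$. Then $\sqrt d$ is a metric, and the area of a $d$-ball of radius $\varepsilon\le1$ is comparable to $\varepsilon^n$ (see \cite[\S2.2 and \S5.1]{Rudin}). Hence, for $R\ge1$,
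\begin{equation}\label{eq:cover}
\text{a $d$-ball of radius $R\varepsilon$ is covered by $CR^n$ sets of $d$-diameter $<\varepsilon$.}
\end{equation}

\subsection{The CR normal line bundle}
Let $M$ be of type $(k,n)$. The foliations $\{z=\mathrm{const}\}$ of the charts \eqref{eq:chart} agree on $M$, hence near $M$, and we denote the resulting holomorphic foliation again by $\F$. Defining functions of $M$ will be taken negative on the pseudoconvex side.

In a chart, a defining function has the form $r=e^ur_0(z)$, where $r_0$ defines $S$. The function $u$ is determined up to adding a function of $z$. Its derivatives along $\F$ are therefore globally defined. The formula $|[v]|=|\partial r(v)|$ defines a metric on $\N$, and every metric arises in this way. Its curvature along $\F$ is $-2\sqrt{-1}\partial\dbar u|_\F$.

\subsection{Harmonic measures}\label{sub:harmonic}
We assume throughout that $X$ is K\"ahler or that $k=1$. Then $\F$ has a smooth leafwise K\"ahler metric, which we fix. In this subsection and in the proof of Proposition \ref{prop:exponent}, the symbols $df$, $\ip\cdot\cdot$ and $\Delta$ denote the differential, the inner product and the Laplacian along the leaves. Note that $\Delta$ is a positive multiple of the trace of the leafwise Levi form.

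A probability measure $\mu$ on $M$ is \emph{harmonic} if $\int\Delta f\,d\mu=0$ for all $f\in C^\infty(M)$. By Garnett \cite{Garnett} (see also \cite{Candel}), these measures form a non-empty compact convex set, and in a chart each of them has the form
\[
\mu=h(\zeta,a)\,d\mathrm{vol}_a(\zeta)\,d\nu(a),
\]
where $h(\cdot,a)$ is positive and harmonic on the plaque $\D^k\times\{a\}$. We normalize $h(0,a)=1$ and shrink the chart. Then $\nu$ is finite, and $h$, $1/h$ and $dh$ are bounded by Harnack's inequality. The bounded leafwise $1$-form $\tau=d\log h$ is well defined $\mu$-almost everywhere, and $\tau=0$ exactly when $\mu$ comes from an invariant measure.

Let $G$ be a bounded Borel function which is $C^1$ on the leaves, with $dG$ bounded. Integration by parts on the plaques gives
\begin{gather}
\int\ip{dG}\tau\,d\mu=0,\label{eq:parts1}\\
\int\bigl(G\Delta f+\ip{dG}{df}+G\ip{df}\tau\bigr)\,d\mu=0.\label{eq:parts2}
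\end{gather}
Here $f$ may be a smooth function or the local function $u$. Taking $G=1$ and $f=u$, we see that
\begin{equation}\label{eq:positive}
\text{if $\N$ is positive along $\F$, then $M$ has no invariant measure.}
\end{equation}

\subsection{Three known results}

\begin{theorem}[Andreotti \cite{Andreotti}]\label{thm:andreotti}
Let $U$ be a connected complex manifold. Suppose that $U$ contains a non-empty relatively compact open set with smooth boundary whose Levi form has a negative eigenvalue at every point. Then the field $\mathcal M(U)$ of meromorphic functions is finitely generated over $\C$, of transcendence degree at most $\dim U$.
\end{theorem}

\begin{theorem}[Mochizuki {\cite[Appendix]{Mochizuki}}]\label{thm:mochizuki}
Let $Y$ be a quasi-projective manifold, $G$ a real reductive algebraic group with maximal compact subgroup $K$, and $\rho\colon\pi_1(Y)\to G$ a homomorphism whose image has reductive Zariski closure. Then there is a $\rho$-equivariant pluriharmonic map $s\colon\widetilde Y\to G/K$. Its Higgs field $\vartheta=ds|_{T^{1,0}}$ satisfies $[\vartheta(v),\vartheta(v')]=0$.
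\end{theorem}

\begin{lemma}\label{lem:topology}
Let $\Omega$ be a relatively compact $1$-convex domain with smooth boundary $M$ in a projective manifold. Then $H^l(\overline\Omega,\R)\to H^l(M,\R)$ vanishes for $l>\dim_\C\Omega$.
\end{lemma}

\begin{proof}
Let $A$ be the exceptional set, which the Remmert reduction contracts to finitely many points of a Stein space. The cohomology of a Stein space vanishes above its complex dimension \cite{Hamm}. Hence $H^l(\Omega,A)=0$, and $H^l(\Omega)\to H^l(A)$ is injective. By the theorem of Goresky and MacPherson on resolutions of isolated singularities (\cite{GM}; see also \cite[Chapter 6]{PS}), the map $H^l(\Omega,\Omega\setminus A)\to H^l(A)$ is surjective for $l\ge\dim_\C\Omega$. So every class in $H^l(\Omega)$ vanishes on $\Omega\setminus A$, in particular on a collar of $M$.
\end{proof}

\subsection{Examples}

\begin{example}[cf.\ \cite{Seo}]\label{ex:sharp}
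Let $\Gamma\subset\Aut(\B^n)$ be a torsion-free cocompact lattice and put $\rho(\gamma)=\overline\gamma$. By \eqref{eq:mobius}, the function
\[
-\log(1-|\zeta|^2)-\log(1-|z|^2)+\log\Bigl|1-\sum z_j\zeta_j\Bigr|^2
\]
descends to a strictly plurisubharmonic exhaustion of $E_\rho\to\B^n/\Gamma$. Restrict $E_\rho$ to a connected projective submanifold of dimension $k\le n$ of the base. The result is a Stein domain in a projective manifold, with boundary of type $(k,n)$.
\end{example}

\begin{example}\label{ex:cusp}
On $\C^n\ni(z',w)$ put $\varrho=\operatorname{Im}w-|z'|^2$. The Heisenberg group $H=\C^{n-1}\times\R$ acts simply transitively on each level set of $\varrho$ by
\[
(\alpha,t)\colon(z',w)\mapsto\bigl(z'+\alpha,\ w+t+\sqrt{-1}\,(2\ip{z'}\alpha+|\alpha|^2)\bigr).
\]
Let $\mathfrak o$ be the ring of integers of a totally real field of degree $m\ge2$. Through the $m$ real embeddings, $\mathfrak o[\sqrt{-1}]^{n-1}\times\mathfrak o$ becomes a cocompact lattice in $H^m$. It is normalized by the totally positive units $e$, acting on the $l$-th factor of $(\C^n)^m$ by $(z',w)\mapsto(e_lz',e_l^2w)$. Let $\Gamma$ be the semidirect product.

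By Dirichlet's theorem, the units act freely, properly and cocompactly on the values $(\varrho_2,\dots,\varrho_m)\in\R_{>0}^{m-1}$. Hence $\{\varrho_2,\dots,\varrho_m>0\}/\Gamma$ is a complex manifold, on which $r=-\varrho_1\cdots\varrho_m$ is a proper submersion. The hypersurface $M=\{r=0\}$ is of type $((m-1)n,n)$. Since $u=\sum_{l\ge2}\log\varrho_l$, the bundle $\N$ is positive along $\F$.

The function $-\log(-r)$ is strictly plurisubharmonic on $\{r<0\}$. We fill in the end $r\to-\infty$ by Rossi's theorem \cite{Rossi} and resolve the singularities. Then $M$ bounds a $1$-convex domain, and $k>n$ as soon as $m\ge3$.
\end{example}

\section{Contraction of the holonomy}\label{sect:contraction}

In this section $M$ is of type $(k,n)$ and has no invariant measure.

\begin{lemma}\label{lem:spherical}
Every slice $S$ in \eqref{eq:chart} is locally CR diffeomorphic to $\partial\B^n$.
\end{lemma}

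\begin{proof}
For a pseudo-hermitian structure $\theta$ on $S$, let $W_\theta$ be the norm of the Chern--Moser tensor if $n\ge3$, and the square root of the norm of the Cartan tensor if $n=2$. Then $W_{e^f\theta}=e^{-f}W_\theta$, and $W_\theta\equiv0$ if and only if $S$ is locally spherical \cite{CM}. The measure $W_\theta^n\,|\theta\wedge(d\theta)^{n-1}|$ does not depend on $\theta$. The holonomy of $\F$ consists of CR diffeomorphisms, so it preserves this measure. The measure must therefore vanish.
\end{proof}

We thus obtain \emph{spherical charts} $(\zeta,a)$ on $M$, where $a=\phi(z)$ and $\phi$ is a CR diffeomorphism from $S$ onto an open subset of $\partial\B^n$. Since $n\ge2$, local CR automorphisms of the sphere extend to $\Aut(\B^n)$. So the transverse coordinates change by $a'=ga$, with $g\in\Aut(\B^n)$ locally constant.

In such a chart we normalize $u$ on $M$ by $\theta_r=e^u\phi^*\theta_0$. Here $\theta_r$ and $\theta_0$ are the pseudo-hermitian structures given by $r$ and by $|a|^2-1$. By \eqref{eq:mobius},
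\begin{equation}\label{eq:change}
u'=u-\log j_g(a),\qquad d(ga,gb)=\sqrt{j_g(a)j_g(b)}\;d(a,b).
\end{equation}

\begin{proposition}\label{prop:exponent}
Every harmonic measure $\mu$ satisfies $\int\Delta u\,d\mu<0$. Consequently, $M$ has a defining function with $\Delta u<0$ everywhere on $M$.
\end{proposition}

\begin{proof}
Suppose that the affine space $\{\Delta u+\Delta f : f\in C^\infty(M)\}$ contains no negative function. Then the Hahn--Banach theorem gives a harmonic measure with $\int\Delta u\,d\mu\ge0$. So the second assertion follows from the first, on replacing $r$ by $e^fr$.

The integral attains its maximum at an extreme point of the set of harmonic measures. We may therefore assume that $\mu$ is extreme. We shall find a constant $\delta\ge0$ such that
\begin{equation}\label{eq:entropy}
\int|\tau|^2d\mu=-\delta\int\Delta u\,d\mu .
\end{equation}
This suffices, since $\tau\ne0$.

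Cover $M$ by finitely many spherical charts $B_i=\D^k\times S_i$, $S_i\subset\partial\B^n$, each relatively compact in a larger one. Let $\{\chi_i\}$ be a subordinate partition of unity. Put $p=n+2$. For $x=(\zeta,a)\in B_i$ and $0<\varepsilon\le1$, define
\begin{gather*}
K_\varepsilon(x,b)=\bigl(1+e^{u(x)}d(a,b)/\varepsilon\bigr)^{-p},\\
F^i_\varepsilon(x)=\varepsilon^p+\int_{S_i}K_\varepsilon(x,b)\,h(\zeta,b)\,d\nu(b).
\end{gather*}
We have $0\le\varepsilon\partial_\varepsilon K_\varepsilon\le pK_\varepsilon$ and $d_\zeta K_\varepsilon=-(\varepsilon\partial_\varepsilon K_\varepsilon)\,du$. Hence $0\le\varepsilon\partial_\varepsilon\log F^i_\varepsilon\le p$, and
\begin{equation}\label{eq:dlogF}
d\log F^i_\varepsilon=\tau^i_\varepsilon-\Bigl(\varepsilon\partial_\varepsilon\log F^i_\varepsilon-\frac{p\,\varepsilon^p}{F^i_\varepsilon}\Bigr)du,
\end{equation}
where the forms
\[
\tau^i_\varepsilon(x)=\frac1{F^i_\varepsilon(x)}\int_{S_i}K_\varepsilon(x,b)\,d_\zeta h(\zeta,b)\,d\nu(b)
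\]
are uniformly bounded. We claim that, as $\varepsilon\to0$,
\begin{enumerate}
\item[(a)] $\varepsilon^p/F^i_\varepsilon\to0$ almost everywhere;
\item[(b)] $\tau^i_\varepsilon\to\tau$ in $L^1(B_i,\mu)$;
\item[(c)] on $\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$, the function $\log(F^i_\varepsilon/F^j_\varepsilon)$ is uniformly bounded and tends to $0$ almost everywhere.
\end{enumerate}

\emph{Proof of} (a). Put $m_\varepsilon(a)=\nu\{b\in S_i: d(a,b)<\varepsilon\}$, so that $F^i_\varepsilon\ge c\,m_\varepsilon$. By \eqref{eq:cover}, the set $\{m_\varepsilon<\varepsilon^{n+1}\}$ has $\nu$-measure $O(\varepsilon)$. Apply the Borel--Cantelli lemma along $\varepsilon=2^{-l}$. For almost every $a$ we obtain $m_\varepsilon(a)\ge(\varepsilon/2)^{n+1}$ for all small $\varepsilon$, which gives (a). We also note that, for fixed $\eta>0$,
\begin{equation}\label{eq:tail}
\text{the points $b$ with $d(a,b)\ge\eta$ contribute $O(\varepsilon^p)$ to $F^i_\varepsilon(x)$.}
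\end{equation}

\emph{Proof of} (b). Fix $\zeta$, and for $f\in L^1(\nu)$ set
\[
A_\varepsilon f(a)=\frac1{F^i_\varepsilon(x)}\int K_\varepsilon(x,b)f(b)h(\zeta,b)\,d\nu(b).
\]
If $P$ has $d$-diameter $<\varepsilon$, then $\int_Pm_\varepsilon^{-1}d\nu\le1$. Decomposing into dyadic shells around $b$ and using \eqref{eq:cover}, we get
\[
\int\frac{K_\varepsilon(x,b)}{m_\varepsilon(a)}\,d\nu(a)\le C\sum_{l\ge0}2^{l(n-p)}<\infty .
\]
So the operators $A_\varepsilon$ are uniformly bounded on $L^1(\nu)$. For bounded continuous $f$, (a) and \eqref{eq:tail} show that $A_\varepsilon f\to f$ boundedly and almost everywhere. Hence $A_\varepsilon f\to f$ in $L^1(\nu)$ for every $f\in L^1(\nu)$. We apply this to the coefficients of $d_\zeta\log h(\zeta,\cdot)$ and integrate in $\zeta$.

\emph{Proof of} (c). Let $x$ have coordinates $(\zeta,a)$ in $B_i$ and $(\zeta',ga)$ in $B_j$. Take $\eta$ small, independently of $x$. For $d(a,b)<\eta$, the point $(\zeta,b)$ lies in $B_j$, with coordinates $(\zeta'_b,gb)$ say. The map $g$ carries the measure $h(\zeta,b)\,d\nu(b)$ to $h'(\zeta'_b,gb)\,d\nu'(gb)$, because both local expressions describe $\mu$. As $\eta\to0$, the ratios
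\[
\frac{h'(\zeta'_b,gb)}{h'(\zeta',gb)}\qquad\text{and}\qquad
\frac{e^{u'(x)}d(ga,gb)}{e^{u(x)}d(a,b)}=\sqrt{\frac{j_g(b)}{j_g(a)}}
\]
tend to $1$ uniformly, by Harnack's inequality and \eqref{eq:change}. So the contributions of these points to $F^i_\varepsilon(x)$ and to $F^j_\varepsilon(x)$ differ by a factor that tends to $1$ as $\eta\to0$, uniformly in $x$ and $\varepsilon$. The remaining contributions are $O(\varepsilon^p)$ by \eqref{eq:tail}. Since both functions are at least $\varepsilon^p$, their ratio is bounded above and below. It tends to $1$ wherever (a) holds. This proves (c).

Now put $G_\varepsilon=\sum_i\chi_i\log F^i_\varepsilon$. Since $\sum d\chi_i=0$, formula \eqref{eq:dlogF} and (a)--(c) yield
\[
dG_\varepsilon=\tau-(\varepsilon\partial_\varepsilon G_\varepsilon)\,du+R_\varepsilon,
\]
where $R_\varepsilon$ is uniformly bounded and tends to $0$ in $L^1(\mu)$. In particular $dG_\varepsilon$ is uniformly bounded. By \eqref{eq:parts1},
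\[
\int|\tau|^2d\mu=\int(\varepsilon\partial_\varepsilon G_\varepsilon)\ip{du}\tau\,d\mu+o(1).
\]
We average this over $e^{-T}\le\varepsilon\le1$ with respect to $d\varepsilon/(T\varepsilon)$. The function $\delta_T=(G_1-G_{e^{-T}})/T$ satisfies $0\le\delta_T\le p$ and $|d\delta_T|\le C/T$. Using \eqref{eq:parts2}, we obtain, as $T\to\infty$,
\[
\int|\tau|^2d\mu=\int\delta_T\ip{du}\tau\,d\mu+o(1)=-\int\delta_T\,\Delta u\,d\mu+o(1).
\]
Let $\delta$ be a weak-$*$ limit point of $\delta_T$ in $L^\infty(\mu)$. For $f\in C^\infty(M)$, we use \eqref{eq:parts2}, and then \eqref{eq:parts1} with $G=f\delta_T$, to get
\[
\int\delta_T\,\Delta f\,d\mu=\int\ip{d\delta_T}{f\tau-df}\,d\mu\longrightarrow0 .
\]
Thus the measure $\delta\mu$ annihilates every $\Delta f$, and $0\le\delta\mu\le p\mu$. Since $\mu$ is extreme, $\delta$ is constant. This proves \eqref{eq:entropy}.
\end{proof}

For the rest of this section, $r$ is a defining function with $\Delta u<0$. The next lemma rests on the rigidity of CR contractions (cf.\ \cite{KY}).

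\begin{lemma}\label{lem:analytic}
Each CR map $\phi\colon S\to\partial\B^n$ above extends to a local biholomorphism near every point of $S$.
\end{lemma}

\begin{proof}
Let $x\in M$. The function $u$ has no local minimum on any leaf. By compactness of $M$, every point is the origin of a leafwise path of uniformly bounded length along which $u$ decreases by at least $1$. Concatenating such paths, we get a unit speed leafwise path $\gamma\colon[0,\infty)\to M$ with $\gamma(0)=x$ and
\[
\int_{\gamma|[t,t']}du\le C-2c(t'-t)\qquad(t<t')
\]
for some $c>0$.

The holonomy along $\gamma|[t,t']$ is a composition of $O(1+t'-t)$ transition maps $g$, taken from a finite set. By \eqref{eq:change}, the product of the factors $j_g$ along $\gamma$ is $O(e^{-2c(t'-t)})$. The functions $\log j_g$ are uniformly continuous. So induction on the number of transitions, using the second formula of \eqref{eq:change}, gives $\eta>0$ with the following property. For all $t<t'$, the holonomy is defined on the closed $d$-ball $P$ of radius $\eta$ at $\gamma(t)$, and it multiplies $d$ there by at most $C'e^{-c(t'-t)}$.

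Choose $t'-t$ large, with $\gamma(t)$ and $\gamma(t')$ very close in one chart. The holonomy is then an element $g\in\Aut(\B^n)$ that maps $P$ into itself and contracts it to a fixed point $a_0$, with $j_g(a_0)<1$. Since $\F$ is holomorphic, $\phi^{-1}g\phi$ extends to a local biholomorphism $f$ near $\phi^{-1}(P)$ in $\C^n$. We may assume that $\phi^{-1}(a_0)=0$.

Since $\phi$ is smooth and CR, its Taylor series at $0$ is the restriction of an invertible formal holomorphic map, which conjugates $f$ to $g$. In particular, $\|f(z)\|\le\lambda\|z\|$ near $0$ for some norm and some $\lambda<1$. Let $L$ be a Lipschitz constant of $g^{-1}$ on $\CP^n$. Choose $m$ with $L\lambda^{m+1}<1$, and let $\phi_m$ be the Taylor polynomial of degree $m$. Then
\[
\phi_m\circ f-g\circ\phi_m=O(\|z\|^{m+1})\ \text{ in }\C^n,\qquad \phi-\phi_m=O(\|z\|^{m+1})\ \text{ on }S.
\]
By the first estimate, $g^{-l}\circ\phi_m\circ f^l$ converges uniformly near $0$ to a holomorphic map $\Phi$. By the second estimate and the identity $\phi=g^{-l}\circ\phi\circ f^l$, we have $\Phi=\phi$ on $S$.

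For large $l$, the map $g^{-l}\circ\Phi\circ f^l$ extends $\phi$ near all of $\phi^{-1}(P)$. Transporting it back along $\gamma$ gives the extension at $x$. It is locally biholomorphic because $\phi$ is a CR diffeomorphism.
\end{proof}

We may now take all charts \eqref{eq:chart} with $S\subset\partial\B^n$. Thus $M$ is real analytic, and $r=e^u(|z|^2-1)$. On a thin tubular neighborhood $U$ of $M$, the coordinates $z$ continue to a holomorphic submersion
\[
\dev\colon\widetilde U\to\CP^n,\qquad \dev^{-1}(\partial\B^n)=\widetilde M .
\]
It defines $\F$, and it is equivariant for a homomorphism $\rho_U\colon\pi_1(U)\to\Aut(\B^n)$.

\begin{lemma}\label{lem:concave}
Where $|r|\neq0$ is small, the Levi form of $-\log|r|$ has at least two positive eigenvalues. Consequently, Theorem \ref{thm:andreotti} applies to $U$.
\end{lemma}

\begin{proof}
We have $-\log|r|=-u-\log\bigl||z|^2-1\bigr|$. The Levi form of $-u$ is bounded. Near $M$ it is at least a fixed $c>0$ on some unit vector $v$ tangent to $\F$. The second term does not depend on $\zeta$, and its Levi form on $e=\sum z_j\partial/\partial z_j$ equals $|z|^2/(|z|^2-1)^2$. So the sum is positive definite on the span of $v$ and $e$ when $|r|$ is small. It follows that the boundary of $\{|r|<\varepsilon\}$ has a negative Levi eigenvalue everywhere, for small $\varepsilon$.
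\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the ambient projective manifold, and let $U$ and $\dev$ be as in Section \ref{sect:contraction}.

\emph{Step 1. We make all meromorphic functions on $U$ rational.}
By Lemma \ref{lem:concave}, $\mathcal M(U)$ is a finite extension of $\C(X)$. Let $X'\to X$ be the normalization of $X$ in this field. The identification $\C(X')=\mathcal M(U)$ defines a meromorphic section $U\dashrightarrow X'$. Its graph is finite and bimeromorphic over the manifold $U$, so the section is holomorphic. Since $X'$ is locally irreducible and $\dim X'=\dim U$, the section is an open embedding. We resolve the singularities of $X'$, which lie outside the image. Thus $U$ is an open subset of a projective manifold $X'$, and $\mathcal M(U)=\C(X')$.

\emph{Step 2. We extend the flat $\CP^n$-bundle.}
Choose rational vector fields $\xi_1,\dots,\xi_n$ on $X'$ that span a complement of $T\F$ at some point of $U$. For a local holomorphic lift $\varphi$ of $\dev$ to $\C^{n+1}\setminus\{0\}$, put
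\[
w=\det(\varphi,\xi_1\varphi,\dots,\xi_n\varphi).
\]
This is a non-zero meromorphic function. Replacing $\varphi$ by $f\varphi$ replaces $w$ by $f^{n+1}w$. Hence $\varphi_0=w^{-1/(n+1)}\varphi$ and the $SL(n+1,\C)$-valued map
\[
A=(\varphi_0,\xi_1\varphi_0,\dots,\xi_n\varphi_0)
\]
are determined by $\dev$ up to an $(n+1)$-th root of unity. A deck transformation $\gamma$ multiplies $A$ on the left by a lift of $\rho_U(\gamma)$ to $SU(n,1)$. Locally, $A$ is $w^{-1/(n+1)}$ times a single-valued meromorphic matrix. Therefore $\alpha=A^{-1}dA$ is a well-defined meromorphic matrix of $1$-forms on $U$, with $d\alpha+\alpha\wedge\alpha=0$.

By Step 1, $\alpha$ is rational. Let $D\subset X'$ be its polar hypersurface. The equation $dA=A\alpha$ continues $A$ along all paths in $X'\setminus D$, with monodromy in $SL(n+1,\C)$. Let $Y$ be the complement in $X'$ of those irreducible components of $D$ that do not meet $U$.

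Every other component has a meridian inside $U$, and the monodromy of $A$ along it is a root of unity. These meridians normally generate the kernel of $\pi_1(X'\setminus D)\to\pi_1(Y)$. So the monodromy descends to
\[
\rho\colon\pi_1(Y)\to PGL(n+1,\C),
\]
and $\rho$ induces $\rho_U$ on $\pi_1(U)$.

The first column of $A$ defines a holomorphic section $\sigma$ of the flat $\CP^n$-bundle over $Y\setminus D$, which agrees with $\dev$ on $U$. Thus $\sigma$ extends across a non-empty open part of each component of $D\cap Y$. By Levi's extension theorem it is meromorphic on $Y$.

\emph{Step 3. The image of $\rho$ lies in $\Aut(\B^n)$.}
Roots of unity act trivially on the space of sesquilinear forms on $\C^{n+1}$. This space therefore defines a complex local system $\mathcal V$ on $Y$. The standard hermitian form of signature $(n,1)$ is a flat section of $\mathcal V$ over $U$.

By Deligne \cite{Deligne1}, every flat holomorphic vector bundle on $Y$ comes from an algebraic bundle with an algebraic connection. In a rational frame, our section has coefficients in $\mathcal M(U)=\C(X')$. So it extends to a section over a Zariski open set $Y_1\subset Y$, which is flat by the identity theorem. Since $\pi_1(Y_1)\to\pi_1(Y)$ is surjective, the whole monodromy preserves the hermitian form.

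\emph{Step 4. There is no fixed point in $\overline{\B^n}$.}
Suppose that $\rho$ fixes a point of $\B^n$, which we may take to be $0$. Then $|z|^2-1$ is a global defining function of $M$, with $u=0$. This contradicts Proposition \ref{prop:exponent}.

Suppose next that $\rho$ fixes $a\in\partial\B^n$. If $\dev^{-1}(a)$ were non-empty, it would descend to a finite union of compact leaves in $M$, and give an invariant measure. Hence it is empty, and
\[
r_a=\frac{|z|^2-1}{|1-\ip za|^2},\qquad z=\dev,
\]
is a smooth defining function near $\widetilde M$. By \eqref{eq:mobius}, $r_a\circ\gamma=e^{c(\gamma)}r_a$, where $c(\gamma)=-\log j_{\rho(\gamma)}(a)$. The same formula defines a homomorphism $c\colon\pi_1(Y)\to\R$.

The space $H^1(Y,\C)$ is spanned by the classes of closed holomorphic $1$-forms and their conjugates \cite[\S3.2]{Deligne2}. So there is a pluriharmonic function $f$ on $\widetilde Y$ with $f\circ\gamma=f+c(\gamma)$. Then $e^{-f}r_a$ descends to a defining function of $M$ with $\Delta u=0$. This again contradicts Proposition \ref{prop:exponent}.

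The remaining assertions hold because $\sigma|_U$ is given by the submersion $\dev$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
A non-trivial unipotent subgroup of $PU(n,1)$ has a unique fixed point on $\partial\B^n$, which its normalizer also fixes. So the image of $\rho$ has reductive Zariski closure. Theorem \ref{thm:mochizuki} gives a $\rho$-equivariant pluriharmonic map $s\colon\widetilde Y\to\B^n$. With $z=\dev$, put
\[
r=\frac{(1-|s|^2)(|z|^2-1)}{|1-\ip zs|^2},\qquad\psi=-\log|r| .
\]
By \eqref{eq:mobius}, $r$ descends to a defining function near $M$. The computation that follows is that of \cite{Seo} and \cite[\S3]{ALS}, pulled back by $\sigma$.

Fix a point $x$ near $M$. After composing $s$ and $z$ with an automorphism, we may assume that $s(x)=0$. Then $\partial\dbar s=0$ at $x$, by pluriharmonicity. For $v\in T^{1,0}_xX$ write
\[
a=\partial s(v),\qquad b=\dbar s(\overline v),\qquad c=dz(v).
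\]
At $x$, the derivatives of $\ip zs$ along $v$ and $\overline v$ are $\ip zb$ and $\ip za$, and its mixed derivative is $\ip ca$. For $x\notin M$ we therefore have
\begin{equation}\label{eq:levi}
\begin{split}
\partial\dbar\psi(v,\overline v)={}&|a|^2+|b|^2-2\operatorname{Re}\bigl(\ip za\ip zb\bigr)-2\operatorname{Re}\ip ca\\
&+\frac{|c|^2}{1-|z|^2}+\frac{|\ip cz|^2}{(1-|z|^2)^2}.
\end{split}
\end{equation}
Similarly, for $x\in M$ and $v$ tangent to $\F$,
\begin{equation}\label{eq:curvature}
-\partial\dbar u(v,\overline v)=|a|^2+|b|^2-2\operatorname{Re}\bigl(\ip za\ip zb\bigr)\ge(|a|-|b|)^2\ge0 .
\end{equation}

Next we bound the rank, as in Carlson and Toledo \cite{CT}. The Higgs field at $x$ is
\[
\vartheta(v)=\begin{pmatrix}0&a\\ b^*&0\end{pmatrix},
\]
where $a$ and the row vector $b^*$ are complex linear in $v$. Its commutativity gives $a(v)b(v')^*=a(v')b(v)^*$. Hence, if one of the linear maps $a$ and $b^*$ has rank at least $2$, the other vanishes. In all cases $\vartheta$ has rank at most $\max(n,2)=n$. So the space
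\[
\mathcal K_x=\{v\in T^{1,0}_xX : a=b=c=0\}\subset T^{1,0}_x\F
\]
has dimension at least $k-n$. With \eqref{eq:curvature}, this proves the assertion about $\N$.

Now let $x\in\Omega$. By a unitary transformation we may assume that $z=(t,0,\dots,0)$ with $0\le t<1$. For $j\ge2$, the $j$-th components contribute at least $|a_j-c_j|^2$ to \eqref{eq:levi}. The first components contribute at least
\begin{multline*}
|a_1|^2+|b_1|^2-2t^2|a_1||b_1|-2|a_1||c_1|+\frac{|c_1|^2}{(1-t^2)^2}\\
\ge\bigl(1-t^4-(1-t^2)^2\bigr)|a_1|^2\ge0 .
\end{multline*}
So $\psi$ is plurisubharmonic in $\Omega$ near $M$, and it tends to $+\infty$ at $M$. Compose it with a smooth unbounded convex function that vanishes on $(-\infty,C]$, with $C$ large, and extend by zero. This gives a smooth plurisubharmonic exhaustion of $\Omega$.

Finally, let $k>n$ and $q\le k+n$. Suppose that $\varphi$ is an exhaustion of $\Omega$ or $\Omega'$ whose Levi form has at most $q-1$ non-positive eigenvalues outside a compact set $K$. Extend $\psi$ from a collar of $M$ to an exhaustion of the same domain. For large $C$, the maximum of $\varphi$ on $\{\psi\le C\}$ is attained at a point $x\notin K$. Since $\varphi$ has no local maximum outside $K$, we have $\psi(x)=C$. Thus $d\varphi=\kappa\,d\psi$ at $x$ for some $\kappa\ge0$, and
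\[
\partial\dbar\varphi(v,\overline v)\le\kappa\,\partial\dbar\psi(v,\overline v)\qquad\text{for }v\in\ker\partial\psi_x .
\]
The space $\mathcal K_x$ lies in $\ker\partial\psi_x$. By \eqref{eq:levi}, it also lies in the kernel of the Levi form of $\psi$. Hence $q-1\ge k-n$, and $\Omega$ is not $(k-n)$-convex.

On $\Omega'$ we have $r>0$, and $\partial\dbar\psi=-\partial\dbar r/r$ on $\ker\partial\psi_x$. Since $M$ has $n-1$ positive Levi eigenvalues, this form is negative definite on a subspace of dimension $n-1$ when $C$ is large. Adding $\mathcal K_x$, we get a subspace of dimension at least $k-1$ on which it is non-positive. Hence $q-1\ge k-1$, and $\Omega'$ is not $(k-1)$-convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Assume that $k>n$. Suppose first that $M$ bounds a $1$-convex domain $\Omega$, and let $\omega$ be a K\"ahler form on the ambient manifold. Since $2k>\dim_\C\Omega$, the form $\omega^k$ is exact on $M$ by Lemma \ref{lem:topology}. An invariant measure would define, by integration along the leaves, a closed current on $M$ that is positive on $\omega^k$. So there is no invariant measure. By Theorem \ref{thm:convex}, $\Omega$ is not $(k-n)$-convex, and in particular not $1$-convex. This is a contradiction.

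Suppose next that $\N$ has a metric of positive curvature along $\F$. By \eqref{eq:positive} there is no invariant measure. Let $r$ be the defining function from the previous proof. The positive metric comes from $e^fr$ for some smooth function $f$. At a point $x$ where $f|_M$ is minimal, a non-zero vector $v\in\mathcal K_x$ satisfies
\[
-\partial\dbar(u+f)(v,\overline v)=-\partial\dbar f(v,\overline v)\le0
\]
by \eqref{eq:curvature}. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
For $k=1$, positivity along $\F$ means that $\Delta u<0$. So the equivalence follows from \eqref{eq:positive} and Proposition \ref{prop:exponent}.

Choose $r$ with $\Delta u<0$. On the pseudoconvex side, $-\log|r|=-u-\log(1-|z|^2)$. The first term has bounded Levi form, which is uniformly positive in the $\zeta$-direction. The second term does not depend on $\zeta$, and its Levi form in $z$ is at least $(1-|z|^2)^{-1}$ times the euclidean metric. Hence $-\log|r|$ is strictly plurisubharmonic near $M$, which gives $1$-convexity. On the other side, Lemma \ref{lem:concave} gives two positive eigenvalues in dimension $n+1$, which is $n$-convexity.
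\end{proof}

\end{document}
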